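\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pd}{\partial}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\lmax}{\ell_{\max}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\near}[1]{\|#1\|_{\Z}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\divv}{div}

\title{Multiscale substitution tilings,\\ lifting of densities,\\ and bi-Lipschitz equivalence to lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

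\begin{abstract}
We ask whether the planar tilings generated by an incommensurable multiscale substitution are rectifiable, i.e., bi-Lipschitz equivalent to a lattice.
For primitive substitutions with a single scale the answer is always yes.
We show that with several scales both answers occur.
Sadun's generalised pinwheel tilings are not rectifiable for a residual set of angles, and there are also non-rectifiable examples whose tiles have finitely many orientations.
On the other hand, the tilings are rectifiable when the logarithms of the scales satisfy a simultaneous Diophantine condition with exponent below one.

In both results a rectifying map can be viewed as a lift of a curve of densities, as in optimal information transport.
The obstruction is that, inside an extremal supertile, the lift must obey an extra constraint, which makes it far more expensive than the Fisher metric predicts.

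\medskip\noindent
\textbf{Keywords:} Delone sets; separated nets; rectifiability; multiscale substitution; pinwheel tiling; prescribed Jacobian; Fisher metric; Diophantine approximation.

\smallskip\noindent
\textbf{MSC 2020:} 52C23, 37B52, 26B10, 11J83, 58D05.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Lambda\subset\R^2$ be a Delone set, i.e., a uniformly discrete and relatively dense set.
It is called \emph{rectifiable} if there is a bi-Lipschitz bijection $\Lambda\to\Z^2$.
A tiling is called rectifiable if the set of centroids of its tiles is.
Denote by $\near{x}$ the distance from a real number $x$ to the integers.

Burago and Kleiner~\cite{BK98} and McMullen~\cite{Mc98} discovered that non-rectifiable Delone sets exist.
Their examples are built from densities that are not Jacobians of bi-Lipschitz maps; repetitive examples were later given by Cortez and Navas~\cite{CN16}.
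Burago and Kleiner~\cite{BK02} also proved that a Delone set is rectifiable if its relative discrepancy is summable over dyadic scales.
See~\cite{SS26} for a survey.

Much of the later work concerns the two standard sources of aperiodic order.
Primitive self-similar substitution tilings are rectifiable, by Solomon~\cite{So11} and Aliste-Prieto, Coronel, and Gambaudo~\cite{ACG13}.
So is almost every cut-and-project set with a sufficiently regular window~\cite{BK02,HKW14}.
Recently Haynes showed that for planes in $\R^3$ and interval windows no Diophantine condition is needed~\cite{Ha26b}, whereas a specially built window can destroy rectifiability~\cite{Ha26a}.

This paper is about substitutions with several incommensurable scales.
They go back to Sadun's generalised pinwheel tilings~\cite{Sa98}, and were studied systematically by Smilansky and Solomon~\cite{SS21,SS22}.
These authors showed that incommensurable tilings have large discrepancy, are not bounded displacements of lattices, and are not almost linearly repetitive.
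The arguments that work for a single scale therefore do not apply.
To our knowledge, it has remained open whether all such tilings are rectifiable, or whether none is.

We show that neither is the case.
Generalised pinwheel tilings are not rectifiable for a residual set of angles (Theorem~\ref{thm:pinwheel}).
There are also non-rectifiable examples that use translations and dilations only, as in~\cite{SS21} (Theorem~\ref{thm:finite}).
Under a Diophantine condition on the scales, every tiling is rectifiable (Theorem~\ref{thm:positive}).
A range of Diophantine types is left undecided; see Remark~\ref{rem:open}.

The language of lifts comes from optimal information transport.
Modin~\cite{Mo15}, building on~\cite{KLMP13}, prescribes the Jacobian of a diffeomorphism by lifting a curve of densities.
His metric on the diffeomorphism group is right-invariant and descends to the Fisher metric, so the length of a horizontal lift can be read off from the densities alone.
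A substitution comes with its own discrete curve of densities, obtained by counting tiles in supertiles of successive generations.
We use this curve twice.
Lifting it gives a rectifying map, whose distortion is controlled by the length of the curve rather than by the discrepancy.
Conversely, every rectifying map is a lift of this curve, and we compare its energy with the Fisher energy.

We now define the tilings.

A \emph{scheme} consists of finitely many labelled triangles of area one, called \emph{prototiles}, numbers $\ell_1,\dots,\ell_\nu>0$, and a dissection of each prototile into $\nu$ \emph{children}.
The $i$th child is the image of some prototile under a specified similarity of ratio $e^{-\ell_i}$.
We write
\[
 p_i=e^{-2\ell_i},\qquad \lmax=\max_i\ell_i,\qquad \vartheta=\max_i e^{-\ell_i}<1,
\]
so that $\sum p_i=1$.
The scheme is \emph{incommensurable} if some $\ell_i/\ell_j$ is irrational.

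A \emph{supertile of level $t$} is the image of a prototile under a specified similarity of ratio $e^t$.
It inherits the dissection, so it has descendants of every generation.
Subdividing pieces of positive level until none is left partitions it into \emph{tiles}.
A tiling of $\R^2$ is \emph{generated} by the scheme if it is the union of these partitions for an exhausting sequence of supertiles, each a descendant of the next.

\begin{remark}\label{rem:orient}
Suppose that the orthogonal parts of the similarities generate a finite group.
Listing each orientation as a separate prototile, we get a scheme that uses only translations and dilations.
This is the setting of~\cite{SS21}.
\end{remark}

\begin{remark}\label{rem:altitude}
All our examples use the right triangle $\Delta_\alpha$ with an acute angle~$\alpha$.
Its altitude cuts it into two similar pieces, of ratios $\cos\alpha$ and $\sin\alpha$.
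Their orthogonal parts are the reflections $s$ and $s'$ in the bisectors of the two acute angles.
The bisectors meet at an angle $\pi/4$, so $s$ and $s'$ generate a group of order eight, which contains $-I$.
\end{remark}

In Section~\ref{sec:increments} we relate the speed of the curve of densities to Diophantine properties of the scales.
The curve is lifted in Section~\ref{sec:lifting}.
Section~\ref{sec:constrained} contains the obstruction to rectifiability, and in Section~\ref{sec:examples} we apply it to the two families of examples.
The notation $X\lesssim Y$ means $X\le CY$, where $C$ depends on the scheme and, from Section~\ref{sec:constrained} on, on the rectifying map.

Before that, we describe the curve of densities.

\subsection{Tile densities}

Let $N(t)$ be the number of tiles in a supertile of level $t$, with $N(t)=1$ for $t\le0$, and let $g(t)=e^{-2t}N(t)$.
Then $1\le g\le e^{2\lmax}$ on $(-\lmax,\infty)$, the function $g$ is continuous off a discrete set, and
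\begin{equation}\label{eq:renewal}
 g(t)=\sum_i p_i\,g(t-\ell_i),\qquad t>0 .
\end{equation}
Since $g(t)=e^{-2t}$ for $t\le0$, the Laplace transform is
\begin{equation}\label{eq:laplace}
 G(z)=\int_0^\infty g(t)e^{-zt}\ud t=\frac{\nu-\mu(z)}{(2+z)(1-\mu(z))},
 \qquad \mu(z)=\sum_ip_ie^{-z\ell_i}.
\end{equation}
If $T$ is a supertile of level $t$, we write $g(T)=g(t)$, and similarly for other functions of the level.

Regard a supertile as a probability space with normalised area and expectation $\E$.
Let $T_j$ be the descendant of generation $j$ that contains a random point.
By~\eqref{eq:renewal}, the densities $g(T_j)$ form a martingale as long as the levels are positive.
This is the curve to be lifted.

A scheme has \emph{two scales} if the $\ell_i$ take exactly two values $\lambda_1,\lambda_2$.
We then put $\beta=\lambda_1/\lambda_2$, and let $p$ be the area fraction of the children with $\ell_i=\lambda_1$.
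Let $\sigma_j=1-p$ if $T_j$ is such a child of $T_{j-1}$, and $\sigma_j=-p$ otherwise.
The $\sigma_j$ are independent with mean zero, and
\begin{equation}\label{eq:increment}
 g(T_j)-g(T_{j-1})=a(T_{j-1})\,\sigma_j,\qquad a(t)=g(t-\lambda_1)-g(t-\lambda_2).
\end{equation}
Put $S_j=\sigma_1+\dots+\sigma_j$.

On a prototile $T$, the function $\sigma_j$ has mean zero on each piece of generation $j-1$.
So for Lipschitz functions $Z$,
\begin{equation}\label{eq:sigma}
 \Big|\int_T\sigma_jZ\Big|\lesssim\min\big(\|Z\|_{L^2},\ \vartheta^j\Lip Z\big).
\end{equation}
Hence $S^T=\sum_{j\ge1}\sigma_j$ is a well-defined distribution on $T$.

\section{Density increments and Diophantine approximation}\label{sec:increments}

We begin with a gradient estimate for solutions of~\eqref{eq:renewal}.

\begin{lemma}\label{lem:gradient}
Let $t$ be large, and let $u$ satisfy~\eqref{eq:renewal} on $[t/2,t]$. Then
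\[
 |u(t-\ell_i)-u(t)|\lesssim t^{-1/2}\sup_{[t/2,t]}|u| .
\]
In particular, for a two-scale scheme, $|a(t)|\lesssim t^{-1/2}$ and $|a(t-\ell_i)-a(t)|\lesssim t^{-1}$.
\end{lemma}

\begin{proof}
Let $W$ be a sum of $n=\lfloor t/2\lmax\rfloor-1$ independent steps.
Each step is idle with probability $1/2$, and is of type $k$ and length $\ell_k$ with probability $p_k/2$.
Then $u(t)=\E u(t-W)$ and $u(t-\ell_i)=\E u(t-\ell_i-W)$.

Condition on the steps that are neither idle nor of type $i$.
Except with probability $O(1/n)$, at least $n/4$ steps remain.
The number of steps of type $i$ among them is binomial, and its law differs from its unit shift by $O(n^{-1/2})$ in total variation.
This gives the estimate.
For the last statement, apply it first to $g$ and then to $a$.
\end{proof}

Consider the Diophantine condition
\begin{equation}\label{eq:dioph}
 \max_i\near{\omega\ell_i}\ge c\,\omega^{-\tau}\qquad\text{for some $c>0$ and all real $\omega\ge1$.}
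\end{equation}
It makes the increments small.

\begin{lemma}\label{lem:decay}
If~\eqref{eq:dioph} holds and $0<\gamma<1/2\tau$, then $|g(t-\ell_i)-g(t)|=O(t^{-1/2-\gamma})$.
\end{lemma}

\begin{proof}
By~\eqref{eq:dioph}, the only zero of $1-\mu$ on the imaginary axis is the simple zero at the origin.
Moreover, $\operatorname{Re}(1-\mu(x+i\omega))\gtrsim|\omega|^{-2\tau}$ for $x\ge0$ and $|\omega|\ge1$.
Since $\mu'$ is bounded on vertical strips, this persists up to the curve
\[
 \Gamma=\{x+i\omega;\ x=-c_1(1+|\omega|)^{-2\tau}\}
\]
if $c_1$ is small.
So to the right of $\Gamma$, the function $G$ has only a simple pole at $0$, with residue $\bar g$ say.
Away from this pole $|G|\lesssim(1+|\omega|)^{2\tau}$.

Let $k\ge0$ be smooth, supported in $[0,1]$, with integral one and Laplace transform $K$.
Put $\Omega=t^\gamma$ and $g_\Omega=g*\Omega k(\Omega\,\cdot)$.
Laplace inversion and a shift of the contour give
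\[
 g_\Omega(t')=\bar g+\frac1{2\pi i}\int_\Gamma G(z)K(z/\Omega)e^{zt'}\ud z,\qquad t'\in[t,t+1].
\]
Fix $\gamma'\in(\gamma,1/2\tau)$.
For $|\omega|\le t^{\gamma'}$ the factor $e^{zt'}$ is smaller than any power of $t$.
For larger $|\omega|$ we use the rapid decay of $K$.
The integral is therefore $O(t^{-\gamma})$.

Since $N$ is non-decreasing, $e^{-2/\Omega}g_\Omega(t)\le g(t)\le e^{2/\Omega}g_\Omega(t+1/\Omega)$.
Thus $g(t)-\bar g=O(t^{-\gamma})$, and we apply Lemma~\ref{lem:gradient} to $g-\bar g$.
\end{proof}

In the opposite direction, a good rational approximation produces increments close to the upper bound $t^{-1/2}$.

\begin{lemma}\label{lem:resonance}
Consider a two-scale scheme with $\beta$ irrational.
There is $c>0$ with the following property.
If $q\ge1$ is an integer and $\delta=\near{q\beta}\le c/q$, then there is an interval of numbers $t\ge c\,(q\delta)^{-2}$ on which
\[
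 |a(t)|\ge c\,q^{-1}t^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $n_1$ be the integer nearest to $q\beta$, and let $n_2=q$.
Choose $\omega$ so that the numbers $x_i=\omega\lambda_i-2\pi n_i$ satisfy $px_1+(1-p)x_2=0$.
Then $|\omega|\lesssim q$.
Since $|x_1-\beta x_2|=2\pi\delta$, the numbers $|x_1|$, $|x_2|$, and $|x_1-x_2|$ are all comparable to $\delta$.

At $z=\delta^2+i\omega$ we get $|1-\mu(z)|\lesssim\delta^2$ and $|e^{-z\lambda_1}-e^{-z\lambda_2}|\gtrsim\delta$.
Also $|\nu-\mu(z)|\ge1$.
By~\eqref{eq:laplace}, for small $q\delta$,
\[
 \Big|\int_0^\infty a(t)e^{-zt}\ud t\Big|\ge|e^{-z\lambda_1}-e^{-z\lambda_2}|\,|G(z)|-O(1)\gtrsim\frac1{q\delta}.
\]
Suppose that $|a(t)|\le c_1q^{-1}t^{-1/2}$ for almost every $t\ge(c_1/q\delta)^2$.
Using $|a(t)|\lesssim t^{-1/2}$ for smaller $t$, we find that the integral is $O(c_1/q\delta)$.
This is impossible for small $c_1$.
So the opposite inequality holds on a set of positive measure, and by piecewise continuity on an interval.
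\end{proof}

\section{Lifting curves of densities}\label{sec:lifting}

In this section we construct rectifying maps.
Composing one map for each generation is an idea of Rivi\`ere and Ye~\cite{RY96}, also used in~\cite{BK02,ACG13}.
What matters here is that each map is charged only for an increment of the density.
The lift of one step is elementary; for related constructions see~\cite{HP04}.

\begin{lemma}\label{lem:step}
Fix a dissection of a triangle $T$ into triangles.
Let $\rho$ be constant on each piece, with mean one and $|\rho-1|\le\varepsilon$.
If $\varepsilon$ is small, there is a piecewise affine homeomorphism $\psi$ of $T$, equal to the identity on $\pd T$, with $\det D\psi=\rho$ and $|D\psi-I|\lesssim\varepsilon$.
\end{lemma}

\begin{proof}
Refine the dissection to a face-to-face triangulation.
Call two densities within $O(\varepsilon)$ of $1$ \emph{linked} if one is pushed to the other by a piecewise affine map that fixes $\pd T$ and has derivative $I+O(\varepsilon)$.
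This relation is preserved under inversion and under a bounded number of compositions.
We use two moves.

(i) Let $x$ be an interior point of a triangle $C$.
A density that is constant on each of the three triangles spanned by $x$ and a side is linked to its average over $C$.
Indeed, move $x$ to the point whose barycentric coordinates are the three mass fractions, and extend affinely.

(ii) Let $C$ and $C'$ share an edge $uv$.
Choose interior points $x\in C$ and $x'\in C'$ such that $xx'$ crosses $uv$ at its midpoint.
A density that is constant on $uvx$ and on $uvx'$ is linked to its average over their union.
Indeed, move the midpoint along $xx'$, and extend affinely on the four triangles around it.

With these moves and their inverses we can pass a mass $O(\varepsilon)$ from $C$ to $C'$: collect it in $uvx$, move it to $uvx'$, and spread it over $C'$.
Doing so along a spanning tree of the triangulation links $\rho$ to $1$.
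\end{proof}

\begin{theorem}\label{thm:positive}
If~\eqref{eq:dioph} holds with $\tau<1$, then every tiling generated by the scheme is rectifiable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:decay}, the increments of $g$ are $O(t^{-1-\eta})$ for some $\eta>0$.
Fix a large $t_0$.
For a supertile $T$ of level $t>t_0$, Lemma~\ref{lem:step} and scaling give a map $\psi_T$ with Jacobian $g(T')/g(T)$ on each child $T'$, and with $|D\psi_T-I|\lesssim t^{-1-\eta}$.

Define $\varphi_T$ to be the identity if the level is at most $t_0$.
Otherwise let $\varphi_T=\psi_T\circ\varphi_{T'}$ on each child $T'$.
All these maps fix the boundary, so the pieces fit together.
The level drops by a definite amount in each generation, so the $\varphi_T$ are uniformly bi-Lipschitz.

Call a supertile \emph{terminal} if its level is at most $t_0$ and that of its parent is not.
The map $\sqrt{g(T)}\,\varphi_T$ has Jacobian $g(T'')$ on each terminal descendant $T''$.
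Let $T$ run through the exhausting sequence, normalise by translations, and pass to a subsequence.
The limit is a bi-Lipschitz homeomorphism $\varphi$ of $\R^2$.
The area of $\varphi(T'')$ is the number of tiles in $T''$.

We finish with the matching argument of~\cite{BK98,Mc98}.
For a centroid $x$ in a terminal supertile $T''$ and for $n\in\Z^2$, put
\[
 W(x,n)=\frac{|\varphi(T'')\cap(n+[0,1)^2)|}{|\varphi(T'')|}.
\]
All row and column sums are one, and $W(x,n)=0$ unless $|\varphi(x)-n|\le C$.
Hall's theorem for locally finite graphs gives a bijection from the centroids to $\Z^2$ at bounded distance from $\varphi$.
Both sets are uniformly discrete, so this bijection is bi-Lipschitz.
\end{proof}

\begin{corollary}\label{cor:positive}
Cut $\Delta_\alpha$ into four congruent triangles by joining the midpoints of its sides, and cut one of them along its altitude.
For almost every $\alpha$ this scheme is incommensurable, and its tilings are rectifiable.
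The tiles have finitely many orientations.
\end{corollary}

\begin{proof}
The scales are $\log2$, $x\log2$, and $y\log2$, where $x=\log_2(2/\cos\alpha)$ and $y=\log_2(2/\sin\alpha)$.
The functions $1,x,y$ of $\alpha$ are analytic and linearly independent.
By~\cite{KM98}, such a curve is extremal: for almost every $\alpha$ and every $\tau>1/2$ there is $c>0$ with $\max(\near{qx},\near{qy})\ge cq^{-\tau}$ for all integers $q\ge1$.
Taking for $q$ the integer nearest to $\omega\log2$ gives~\eqref{eq:dioph}.
The last statement follows from Remark~\ref{rem:altitude}.
\end{proof}

\section{Constrained lifts}\label{sec:constrained}

From now on the scheme has two scales.
Let us first motivate the argument.

Linearised at the identity, the Jacobian equation reads $\divv v=f$.
The horizontal solution in~\cite{Mo15} is a gradient.
Its energy $\int|Dv|^2$ equals $\int f^2$, which is the Fisher norm of $f$ squared.
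By~\eqref{eq:increment} and Lemma~\ref{lem:gradient}, the Fisher energy spent between levels $t$ and $2t$ is bounded, so it gives no obstruction.

A Lipschitz map, however, has supertiles on which its mean derivative is extremal.
There the lift must satisfy a second linear equation.
The two equations combine to $\pd_ew=f$, for a scalar function $w$ and a direction $e$, and the least energy becomes $\int|\hat f|^2|\xi|^2(\xi\cdot e)^{-2}\ud\xi$.
This can be an arbitrarily large multiple of the Fisher energy.

We measure the constrained energy by duality.
For a prototile $T$, a unit vector $e$, and $R\ge2$, define
\begin{equation}\label{eq:kappa}
 \kappa_R(T,e)=\sup\big\{\pair{S^T,\pd_{e^\perp}\zeta};\ \zeta\in C_c^\infty(\operatorname{int}T),\ \|\pd_e\zeta\|_{L^2}\le1,\ \|\zeta\|_{C^2}\le R\big\}.
\end{equation}
By~\eqref{eq:sigma}, $\kappa_R\lesssim R$.
For a supertile $T$, we define $S^T$ and $\kappa_R(T,e)$ in the same way after rescaling $T$ to area one.

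Assume for the rest of this section that the scheme generates a rectifiable tiling, with set of centroids $\Lambda$.

\begin{lemma}\label{lem:jacobian}
There is a Lipschitz map $\varphi\colon\R^2\to\R^2$ such that, for every Lipschitz function $Z$ supported in a disc of radius $r\ge1$,
\[
 \int Z\det D\varphi=\sum_{x\in\Lambda}Z(x)+O(r^2\Lip Z).
\]
\end{lemma}

\begin{proof}
Extend a bi-Lipschitz bijection $\Lambda\to\Z^2$ and its inverse to Lipschitz maps $\varphi$ and $\psi$ of the plane.
Both compositions are at bounded distance from the identity.
So $\varphi$ is proper and has degree $\pm1$.
After a reflection of $\Z^2$, the degree is one.
Up to errors $O(r^2\Lip Z)$, the degree formula gives
\[
 \int Z\det D\varphi\approx\int(Z\circ\psi\circ\varphi)\det D\varphi=\int Z\circ\psi\approx\sum_{n\in\Z^2}Z(\psi(n)).\qedhere
\]
\end{proof}

We use the Euclidean inner product $X:Y$ and the norm $|X|$ on matrices.
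Let $|D\varphi|\le L$, and let $A(T)$ be the mean of $D\varphi$ over $T$.
Put $B=(L+1)\operatorname{diag}(1,-1)$.

Fix a supertile $T^0$ of the tiling, of large level $t$, and assume that
\begin{equation}\label{eq:standing}
 \varepsilon:=t^{1/2}|a(t)|\ge t^{-1/20}.
\end{equation}
Notice that $\varepsilon\lesssim1$.
Put $m=\lfloor t^{1/20}\rfloor$ and $M=2m$.

The next lemma selects an extremal supertile.
It is a penalised form of the maximal stretch argument in~\cite{BK98,Mc98}.

\begin{lemma}\label{lem:extremal}
There are a descendant $T^*$ of $T^0$, of level at least $3t/4$, and a number $b_0=O(1)$, with the following properties.
First, $|a(T^*)|\ge|a(t)|/2$.
Second, let $T_j$, $S_j$, and $\E$ refer to $T^*$, and put
\[
 A=A(T^*),\qquad U_j=A(T_j)-A,\qquad Y=(A-B):U_M-b_0S_M .
\]
Then
\begin{equation}\label{eq:energy}
 \E|U_M|^2+\E|Y|\lesssim\frac m{\varepsilon^2t}.
\end{equation}
\end{lemma}

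\begin{proof}
For a descendant $T$ of $T^0$, let $j(T)$ be its generation and $S(T)$ the value of $S_{j(T)}$ on it.
Put $\varrho=c_1\varepsilon t^{1/2}$, with $c_1$ small.
Among the descendants with $j(T)\le t/4\lmax$, let $T^*$ maximise
\[
 F(T)=|A(T)-B|^2-\frac{S(T)^2+j(T)}{\varrho^2}.
\]
Since $F(T^0)\ge0$, we have $S(T^*)^2+j(T^*)\le C\varrho^2$, with $C$ independent of $c_1$.
For small $c_1$ and large $t$, this gives $j(T^*)+M\le t/4\lmax$.

Within one generation, $a(T)$ is a function of $S(T)$.
By Lemma~\ref{lem:gradient} its Lipschitz constant is $O(1/t)$.
The mean of $a(T)$ over generation $j$ is $a(t)$, and the mean of $|S(T)|$ is at most $\sqrt j$.
Hence
\[
 |a(T^*)-a(t)|\lesssim\big(|S(T^*)|+\sqrt{j(T^*)}\big)/t\lesssim\varrho/t=c_1|a(t)| .
\]
We fix $c_1$ so that the first assertion holds.

Take $b_0=S(T^*)/\varrho^2$.
The inequality $F(T_M)\le F(T^*)$ reads
\[
 2Y+|U_M|^2\le(S_M^2+M)/\varrho^2 .
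\]
We have $\E Y=0$ and $\E S_M^2\le M$.
Taking expectations gives $\E|U_M|^2\le2M/\varrho^2$.
Taking positive parts gives $\E|Y|=2\E Y^+\le2M/\varrho^2$.
\end{proof}

For a descendant $T$ of $T^*$ of generation $j<m$, define
\[
 \err(T)=\frac{m^2}t+\frac1{|T|}\int_T\big(|U_M|^2+|Y|\big).
\]
When working on such a $T$, we rescale it to area one, and we rescale $\varphi$ so that $D\varphi$ is unchanged.
The pieces of generation $M$ then have diameter $O(\vartheta^m)$.
For large $t$ we have $\vartheta^{m/2}\le m^2/t$.

\begin{lemma}\label{lem:linear}
There are a unit vector $e$, a vector $\xi=O(1)$, and a number $b$ with $|b|\gtrsim\varepsilon t^{-1/2}$, such that $w=\xi\cdot\varphi$ has the following property.
If $T$ is as above, $Z$ is supported in $T$, $\int Z=0$, and $\sup|Z|+\Lip Z\lesssim R$, then
\[
 \int Z\,\pd_ew=b\,\pair{S^T,Z}+O(R\err(T)).
\]
\end{lemma}

\begin{proof}
We first linearise the Jacobian, without assuming $\int Z=0$.
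The function $Z$ oscillates by $O(R\vartheta^m)$ on pieces of generation $M$.
Therefore
\begin{equation}\label{eq:mean}
 \int Z\,(D\varphi-A)=\int Z\,U_M+O(R\vartheta^m).
\end{equation}
For the same reason, Lemma~\ref{lem:jacobian} gives $\int Z\det D\varphi=\int Z\,g(T_M)+O(R\vartheta^m)$.
By~\eqref{eq:increment} and Lemma~\ref{lem:gradient},
\[
 g(T_M)=g(T^*)+a(T^*)S_M+O(m^2/t).
\]

Let $u(x)=\varphi(x)-Ax$, and let $\tilde u$ be its mollification at scale $r=\vartheta^{m/2}$.
Write
\[
 \mathrm du^1\wedge\mathrm du^2-\mathrm d\tilde u^1\wedge\mathrm d\tilde u^2
 =\mathrm d(u^1-\tilde u^1)\wedge\mathrm du^2+\mathrm d\tilde u^1\wedge\mathrm d(u^2-\tilde u^2)
\]
and integrate by parts.
Since $|u-\tilde u|\lesssim r$, we get $\int Z(\det Du-\det D\tilde u)=O(Rr)$.

At points of $T$ at distance more than $r$ from $\pd T$, the matrix $D\tilde u$ is the mollification of $U_M$ up to $O(\vartheta^m/r)$.
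The remaining strip has area $O(r)$.
So $\int_T|D\tilde u|^2\lesssim\err(T)$, and hence $\int Z\det Du=O(R\err(T))$.

Now $\det D\varphi=\det A+\cof A:Du+\det Du$, so
\begin{equation}\label{eq:jaclin}
 \int Z\big(\det A+\cof A:U_M-g(T^*)-a(T^*)S_M\big)=O(R\err(T)).
\end{equation}
Take $T=T^*$, and for $Z$ a fixed bump function of integral one.
By~\eqref{eq:energy} and~\eqref{eq:standing}, $\det A-g(T^*)\to0$ as $t\to\infty$.
So we may assume that $\det A\ge1/2$.

Let $P=A^\top(A-B)$.
The operator norm of $B^{-1}A$ is at most $L/(L+1)$, and $\det B=-(L+1)^2$.
Thus $\det(A-B)\le-1$ and $\det P\le-1/2$.
Since $P$ is bounded, it has real eigenvalues $\mu_1>0>\mu_2$ that are bounded away from zero, and its spectral projections are bounded.
Write these projections as $\xi_i\otimes e_i$, with $|e_i|=1$.

Put $X_i=\xi_i\cdot A^{-1}U_Me_i$. Then
\[
 \cof A:U_M=(\det A)(X_1+X_2),\qquad (A-B):U_M=\mu_1X_1+\mu_2X_2 .
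\]
Assume now that $\int Z=0$.
Equation~\eqref{eq:jaclin} and the definition of $Y$ are two linear equations for $\int ZX_1$ and $\int ZX_2$.
Solving them, we get
\[
 \int ZX_i=b_i\int ZS_M+O(R\err(T)),\qquad b_1+b_2=\frac{a(T^*)}{\det A},
\]
where $b_1,b_2$ are bounded and independent of $T$ and $Z$.

Choose $i$ with $|b_i|\gtrsim|a(T^*)|$, and set $b=b_i$, $e=e_i$, and $\xi=A^{-\top}\xi_i$.
By~\eqref{eq:mean}, $\int ZX_i=\int Z\,\pd_ew+O(R\vartheta^m)$.
Finally, $S_j$ is constant on $T$, so $\int ZS_M=\pair{S^T,Z}+O(R\vartheta^m)$ by~\eqref{eq:sigma}.
\end{proof}

We can now bound the constrained energy below $T^*$.

\begin{theorem}\label{thm:obstruction}
Suppose that a two-scale scheme generates a rectifiable tiling.
Suppose that the tiling contains a supertile of large level $t$ that satisfies~\eqref{eq:standing}, and let $m=\lfloor t^{1/20}\rfloor$.
Then there are a supertile $T^*$ and a unit vector $e$ such that the descendants $T_j$ of $T^*$ satisfy
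\[
 \frac1m\sum_{j<m}\E\,\kappa_R(T_j,e)^2\lesssim\varepsilon^{-4}\log^2R
 \qquad\text{for }2\le R\le t^{1/20}.
\]
\end{theorem}

\begin{proof}
Let $T$ have generation $j<m$ in $T^*$, and let $\zeta$ be admissible in~\eqref{eq:kappa}.
Apply Lemma~\ref{lem:linear} with $Z=\pd_{e^\perp}\zeta$.
Integration by parts gives
\[
 \int\pd_{e^\perp}\zeta\;\pd_ew=\int\pd_e\zeta\;\pd_{e^\perp}w .
\]
By~\eqref{eq:mean}, we may replace $D\varphi$ on the right by $\sum_{k=j+1}^M(U_k-U_{k-1})$.
Indeed, $A+U_j$ is constant on $T$ and $\int\pd_e\zeta=0$.

Let $d_k(T)^2$ be the mean of $|U_k-U_{k-1}|^2$ over $T$, and put $\omega_l=\min(1,R\vartheta^l)$.
The $k$th difference has mean zero on pieces of diameter $O(\vartheta^{k-j})$.
Hence
\[
 |b|\,\kappa_R(T,e)\lesssim\sum_{k=j+1}^M\omega_{k-j}\,d_k(T)+R\err(T).
\]
For non-negative numbers, $x\le y+z$ implies $x^2\le y^2+2xz$.
Use this together with $\kappa_R\lesssim R$, the Cauchy--Schwarz inequality, and $\sum_{l\ge1}\omega_l\lesssim\log R$.
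We get
\[
 b^2\kappa_R(T,e)^2\lesssim\log R\sum_{k=j+1}^M\omega_{k-j}\,d_k(T)^2+|b|R^2\err(T).
\]

Now average over $T$ and over $j<m$.
Martingale differences are orthogonal, so $\sum_k\E|U_k-U_{k-1}|^2=\E|U_M|^2$.
By~\eqref{eq:energy} and $|b|\gtrsim\varepsilon t^{-1/2}$,
\[
 \frac1m\sum_{j<m}\E\,\kappa_R(T_j,e)^2\lesssim\frac{\log^2R}{\varepsilon^4}+\frac{R^2m^2}{\varepsilon^3t^{1/2}} .
\]
The last term is at most $t^{7/20-1/2}\le1$.
\end{proof}

\section{Non-rectifiable tilings}\label{sec:examples}

To contradict Theorem~\ref{thm:obstruction}, we show that $\kappa_R$ grows like a power of $R$.
We do so with test functions that are almost constant in the direction $e$.

For $h>0$ and a compactly supported distribution $P$ on $\R$, define
\[
 \|P\|_h=\sup\big\{\pair{P,\psi'};\ \|\psi\|_{L^2}^2+h^6\|\psi'''\|_{L^2}^2\le1\big\}.
\]
This is a translation invariant Hilbert norm, non-increasing in $h$, and
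\[
 \|P\|_h^2=\frac1{2\pi}\int_\R\frac{\eta^2|\hat P(\eta)|^2}{1+h^6\eta^6}\ud\eta .
\]
For a unit vector $\theta$, let $\pi_\theta$ denote push-forward under $x\mapsto x\cdot\theta$.
Fix a cut-off function $\chi\in C_c^\infty(\operatorname{int}\Delta_\alpha)$.
For a prototile $T$ of shape $\Delta_\alpha$, put
\[
 Q_h(T,\theta)=\|\pi_\theta(\chi S^T)\|_h^2 .
\]
For a supertile, we pull $\theta$ back to the prototile by the orthogonal part of its similarity.

\begin{proposition}\label{pro:criterion}
Suppose that a two-scale scheme with prototiles of shape $\Delta_\alpha$ and irrational $\beta$ generates a rectifiable tiling.
Let $q$ be a large integer with $\delta=\near{q\beta}\le q^{-12}$, and let $(q\delta)^{1/33}\le h\le1/2$.
Then there are an integer $m\ge(q\delta)^{-1/11}$, a supertile $T^*$, and a unit vector $\theta$, such that
\[
 \frac1m\sum_{j<m}\E\,Q_h(T_j,\theta)\lesssim q^4\log^2(1/h).
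\]
\end{proposition}

\begin{proof}
The tiling contains supertiles of arbitrarily high level $t'$, and hence of all positive levels $t'-n_1\lambda_1-n_2\lambda_2$ with integers $n_1,n_2\ge0$.
Since $\beta$ is irrational, the levels that occur are dense in $(0,\infty)$.

By Lemma~\ref{lem:resonance}, there is a supertile of level $t\gtrsim(q\delta)^{-2}\ge q^{22}$ with $\varepsilon\gtrsim1/q$.
For large $q$, condition~\eqref{eq:standing} holds, and $h^{-3}\le(q\delta)^{-1/11}\le\lfloor t^{1/20}\rfloor$.
So Theorem~\ref{thm:obstruction} applies with $R=h^{-3}$.

Put $\theta=e^\perp$.
For $\psi$ admissible in the definition of $\|\cdot\|_h$, let $\zeta(x)=\chi(x)\psi(x\cdot\theta)$.
Then $\pd_e\zeta=\psi\,\pd_e\chi$, so $\|\pd_e\zeta\|_{L^2}\lesssim1$.
The Sobolev inequality gives $\|\zeta\|_{C^2}\lesssim h^{-3}$.
Moreover,
\[
 \pair{S^T,\pd_\theta\zeta}=\pair{\pi_\theta(\chi S^T),\psi'}+\pair{S^T,\psi\,\pd_\theta\chi},
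\]
and the last term is $O(\log(1/h))$ by~\eqref{eq:sigma}.
Thus $Q_h(T,\theta)\lesssim\kappa_R(T,e)^2+\log^2(1/h)$.
\end{proof}

\subsection{Generalised pinwheel tilings}

Sadun's scheme~\cite{Sa98} has the single prototile $\Delta_\alpha$.
Cut it along its altitude.
In the piece of ratio $\cos\alpha$, join the midpoint of the hypotenuse to the midpoints of the legs.
This gives two triangles and a rectangle.
Cut the rectangle along the diagonal through the right angle of the piece.
For $\tan\alpha=1/2$ this is the Conway--Radin pinwheel.

There are four children of ratio $\frac12\cos\alpha$ and one of ratio $\sin\alpha$, so
\[
 \beta=\beta(\alpha)=\frac{\log(2/\cos\alpha)}{\log(1/\sin\alpha)}.
\]
This is a continuous increasing function of $\alpha$.
The two halves of the rectangle are obtained by composing $s$ with reflections in the legs.
Hence one child has as its orthogonal part a rotation by $\pm\alpha$.

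Write $Q_h(\theta)=Q_h(\Delta_\alpha,\theta)$, and regard it as a $\pi$-periodic function of the angle.
Let $\bar Q_h$ be its mean.

\begin{lemma}\label{lem:isotropic}
There is $\gamma>0$ such that $\bar Q_h\gtrsim h^{-\gamma}$ for small $h$, provided that $\chi=1$ on some disc.
\end{lemma}

\begin{proof}
Put $S=S^{\Delta_\alpha}$ and $f=\chi S$.
In polar coordinates, $\bar Q_h$ is a constant multiple of
\[
 \int_{\R^2}\frac{|\xi|\,|\hat f(\xi)|^2}{1+h^6|\xi|^6}\ud\xi .
\]
On each child, $S$ is $\sigma_1$ plus a copy of $S$.
Since $\sigma_1\ne0$, the distribution $S$ is not constant in the interior of $\Delta_\alpha$.
So there is a test function $F_0$, which is a partial derivative of another test function, with $\pair{S,F_0}=1$.

Let $F$ be the sum of the copies of $F_0$ in those pieces of generation $k$ that lie in $\{\chi=1\}$.
As $F_0$ has mean zero, $\pair{f,F}$ is the total area of these pieces.
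Thus $\pair{f,F}\gtrsim1$ for large $k$.
Scaling gives
\[
 \|F\|_{L^2}\lesssim1,\qquad \|F\|_{\dot H^{-1}}\lesssim\vartheta^k,\qquad \|F\|_{H^3}\lesssim e^{3k\lmax}.
\]
By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
 1\lesssim\bar Q_h\int\big(|\xi|^{-1}+h^6|\xi|^5\big)|\hat F|^2\ud\xi
 \lesssim\bar Q_h\big(\vartheta^k+h^6e^{6k\lmax}\big).
\]
Take $k=\lfloor\log(1/h)/2\lmax\rfloor$.
\end{proof}

\begin{lemma}\label{lem:equidistribution}
Let $d_h=\min\{|\sin k\alpha|;\ 1\le k\le h^{-6}\}$.
For every supertile, every $\theta$, every $m\ge1$, and every $h\le1/2$ with $d_h>0$,
\[
 \frac1m\sum_{j<m}\E\,Q_h(T_j,\theta)=\bar Q_h+O\Big(1+\frac{h^{-11}}{m\,d_h^2}\Big).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:sigma}, $|\hat f|+|\nabla\hat f|\lesssim\log(2+|\xi|)$, where $f=\chi S^{\Delta_\alpha}$.
Hence $|Q_h|+|Q_h'|\lesssim h^{-5}$.
So $Q_h$ is within $O(1)$ of a Fej\'er mean, which has modes $e^{2ik\theta}$ with $|k|\le h^{-6}$ and coefficients $O(h^{-5})$.

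The direction of $\theta$ relative to $T_j$ is a Markov chain.
Its transition operator $\Pi$ is a convex combination of unitary operators, each of which preserves the span of $e^{\pm2ik\theta}$.
One of them is rotation by $\pm\alpha$.
For $u$ in this span it follows that
\[
 \operatorname{Re}\pair{u-\Pi u,u}\gtrsim\sin^2(k\alpha)\|u\|^2 .
\]
On this span, for $k\ne0$, the operator $\frac1m\sum_{j<m}\Pi^j=\frac1m(I-\Pi^m)(I-\Pi)^{-1}$ therefore has norm $O(1/md_h^2)$.
Summing over the modes completes the proof.
\end{proof}

\begin{theorem}\label{thm:pinwheel}
Suppose that $\beta(\alpha)$ is irrational, and that for every $N$ there is an integer $q\ge N$ with
\begin{equation}\label{eq:liouville}
 \near{q\beta(\alpha)}<\Big(\frac1q\min_{1\le k\le q^N}|\sin k\alpha|\Big)^N .
\end{equation}
Then no generalised pinwheel tiling with angle $\alpha$ is rectifiable.
The set of such angles is residual in $(0,\pi/2)$.
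\end{theorem}

\begin{proof}
Suppose that some tiling is rectifiable.
Take $N$ large and $q$ as in~\eqref{eq:liouville}, and put $h=q^{-5/\gamma}$, with $\gamma$ from Lemma~\ref{lem:isotropic}.
For large $N$ we have $h^{-6}\le q^N$, and hence $\delta=\near{q\beta}\le(d_h/q)^N$.
So Proposition~\ref{pro:criterion} applies, and its integer $m$ satisfies $m\,d_h^2\ge h^{-11}$.
Lemmas~\ref{lem:isotropic} and~\ref{lem:equidistribution} then give $q^5\lesssim q^4\log^2q$.
This is false for large $q$.

For fixed $N$, the angles that satisfy~\eqref{eq:liouville} for some $q\ge N$ form an open set.
It contains every $\alpha$ for which $\beta(\alpha)$ is rational and $\alpha/\pi$ is irrational.
We claim that these angles are dense.

Suppose that $\beta(\alpha)=n/q$ and that $\alpha/\pi$ is rational.
Then $x=\sin^2\alpha$ solves $x^n=((1-x)/4)^q$, and so do all its Galois conjugates.
These lie in $[0,1]$, where the equation has only one root.
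So $x$ is rational, which leaves only $\alpha\in\{\pi/6,\pi/4,\pi/3\}$.
The claim follows.

Intersect the open sets over $N$, and remove the countably many angles with rational $\beta(\alpha)$.
The result is residual.
\end{proof}

\subsection{Tilings with finitely many orientations}

With finitely many orientations we cannot average over directions, so $Q_h$ must be large in every direction.
We achieve this with a Rudin--Shapiro recursion.
The use of Hadamard matrices for such recursions in substitution tilings goes back to Frank~\cite{Fr03}.

Let $\alpha\in[\pi/8,\pi/6]$.
Fix three non-collinear interior points $x_1,x_2,x_3$ of $\Delta_\alpha$, with centroid $x_0$.
For every direction $\theta$, one of the numbers $x_i\cdot\theta$, $1\le i\le3$, is at a definite distance from the other two and from $x_0\cdot\theta$.
(Take the extreme one next to the larger gap.)
So we can fix small disjoint discs around the four points with the following property.
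In every direction, the projection of one of the three outer discs is separated by a definite distance from the projections of the other three discs.
These choices can be made uniformly in $\alpha$.

Let $k$ be a large integer.
Cut $\Delta_\alpha$ into $k^2$ congruent \emph{cells} by lines parallel to its sides.
A cell is \emph{upright} if it is a positive dilate of $\Delta_\alpha$.
In each outer disc choose an upright \emph{block}, i.e., an upright triangle made of four cells.
A block can be dissected in two ways:
\begin{itemize}
 \item[$(+)$] cut each of its four cells along the altitude;
 \item[$(-)$] cut the block along its altitude, and cut each piece into four by joining midpoints.
\end{itemize}
Every cell outside the blocks is cut along its altitude.
In all cases there are $k^2$ children of ratio $r=k^{-1}\cos\alpha$ and $k^2$ of ratio $k^{-1}\sin\alpha$.
Thus
\[
 \beta=\frac{\log(k/\cos\alpha)}{\log(k/\sin\alpha)} .
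\]
By Remark~\ref{rem:altitude} there are finitely many orientations.

Let $n$ be a power of two that is comparable to a small fixed multiple of $k^2$.
Let $H$ be an $n\times n$ Hadamard matrix, so that $H_{ji}=\pm1$ and $H^\top H=nI$.
Choose $n$ upright cells in the central disc.
The labels are the pairs $(j,\varsigma)$ with $1\le j\le n$ and $\varsigma=\pm$.
The prototile with label $(j,\varsigma)$ is dissected as follows.
\begin{enumerate}
 \item The three blocks are dissected by rule $(\varsigma)$. Their children have label $(1,+)$.
 \item In the $i$th chosen cell, the child of ratio $r$ has label $(i,\varsigma H_{ji})$.
 \item The labels of all other children are independent of $(j,\varsigma)$. Every label occurs among those of them that have ratio $r$ and lie in upright cells.
\end{enumerate}
We take $\chi=1$ near the four discs.

\begin{lemma}\label{lem:hadamard}
Fix $k$ sufficiently large, and put $\gamma=\log2/\log(2k)$.
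For every unit vector $\theta$ and every $h\le1$, there are a prototile $T$ and a direction $\theta'\in\{\theta,s\theta\}$ with $Q_h(T,\theta')\gtrsim h^{-2\gamma}$.
\end{lemma}

\begin{proof}
Let $D^j=S^{(j,+)}-S^{(j,-)}$.
By construction,
\begin{equation}\label{eq:recursion}
 D^j=D_1+D_2+D_3+\sum_{i=1}^nH_{ji}\,D^i\circ\Phi_i^{-1}.
\end{equation}
Here $D_1,D_2,D_3$ are translates of one distribution, supported in the three blocks and independent of $j$.
The map $\Phi_i$ is the similarity onto the child in rule~2; its linear part is $rs$.
Put
\[
 X(h)^2=\sum_{j=1}^n\big(\|\pi_\theta D^j\|_h^2+\|\pi_{s\theta}D^j\|_h^2\big).
\]

In each direction, the projection of one block is separated from the rest of the support of $\pi_\theta D^j$.
Multiply test functions $\psi$ by a cut-off that isolates this block.
For $h\le1$ we obtain
\begin{equation}\label{eq:exposed}
 \|\pi_\theta D_1\|_h\le C_0\|\pi_\theta D^j\|_h\qquad\text{for all $j$ and $\theta$,}
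\end{equation}
where $C_0$ does not depend on $k$.

Scaling gives $\|\pi_\theta(D^i\circ\Phi_i^{-1})\|_h=\sqrt r\,\|\pi_{s\theta}D^i\|_{h/r}$.
In any Hilbert space,
\[
 \sum_j\Big\|\sum_iH_{ji}u_i\Big\|^2=n\sum_i\|u_i\|^2 .
\]
So~\eqref{eq:recursion} and~\eqref{eq:exposed} imply
\[
 \sqrt{nr}\,X(h/r)\le(1+3C_0)X(h),\qquad h\le1 .
\]
The product $nr$ is comparable to $k$.
For large $k$ we therefore have $X(h)\ge2X(h/r)$.
Since $r\ge1/2k$, iteration gives $X(h)\gtrsim h^{-\gamma}X(1)$.

It remains to bound $X(1)$ from below, uniformly in $\theta$.
Consider the first moment $\pair{D_1,x}\in\R^2$.
Under rule $(-)$, the moment of $\sigma_1$ on a block is a vector $v$ parallel to the hypotenuse, of length comparable to $k^{-3}$.
Indeed, $v$ is a multiple of the difference between the centroids of the two pieces.
Under rule $(+)$, three cells contribute $v/8$ each and the inverted cell contributes $-v/8$.

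Next we estimate the later generations.
For every prototile $T$ we have $\pair{S^T,x}=O(1/k)$, since each $\sigma_j$ has mean zero on sets of diameter $O(k^{-j})$.
The children in a block have diameter $O(1/k)$, so the later generations contribute $O(k^{-4})$.
Thus $\pair{D_1,x}=-\frac34v+O(k^{-4})$.

The hypotenuse makes an angle $\alpha/2$ with the axis of $s$.
So for large $k$ the moment is not an eigenvector of $s$.
Its inner product with one of $\theta$ and $s\theta$ is then bounded away from zero.
Testing with a function that has $\psi'(y)=y$ on a large interval, and using~\eqref{eq:exposed}, we get $X(1)\gtrsim1$.

Finally, $D^j=\chi S^{(j,+)}-\chi S^{(j,-)}$.
The lower bound for $X(h)$ therefore gives the lemma.
\end{proof}

\begin{theorem}\label{thm:finite}
Fix $k$ as in Lemma~\ref{lem:hadamard}, and put $\tau_0=1+99/\gamma$.
Suppose that $\beta$ is irrational, and that $\near{q\beta}\le q^{-\tau_0}$ for infinitely many integers $q\ge1$.
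Then no tiling generated by the scheme is rectifiable.
The set of such angles is residual in $[\pi/8,\pi/6]$ and has positive Hausdorff dimension.
\end{theorem}

\begin{proof}
Suppose that some tiling is rectifiable.
Apply Proposition~\ref{pro:criterion} with a large $q$ as in the hypothesis, and with $h=q^{-3/\gamma}$.

Let $\theta''$ be the direction of $\theta$ relative to some $T_j$.
By rule~3, every label occurs among the children of $T_j$ with relative direction $s\theta''$.
Likewise, every label occurs among its grandchildren with relative direction $\theta''$.
Lemma~\ref{lem:hadamard} therefore gives
\[
 \E\,Q_h(T_{j+1},\theta)+\E\,Q_h(T_{j+2},\theta)\gtrsim h^{-2\gamma}=q^6 .
\]
Summing over $j$, we obtain $q^6\lesssim q^4\log^2q$, which is false for large $q$.

The map $\alpha\mapsto\beta$ is a diffeomorphism onto an interval.
The irrational numbers $\beta$ in the hypothesis include the Liouville numbers, so they form a residual set.
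By the Jarn\'ik--Besicovitch theorem, this set has dimension $2/(1+\tau_0)$ in every interval.
\end{proof}

\begin{remark}\label{rem:open}
We have not characterised the rectifiable schemes.
By Dirichlet's theorem, a two-scale scheme never satisfies~\eqref{eq:dioph} with $\tau<1$.
On the other hand, the angles in Theorems~\ref{thm:pinwheel} and~\ref{thm:finite} form null sets.
In particular, we do not know whether the generalised pinwheel tilings are rectifiable for almost every angle.
\end{remark}

\end{document}
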